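\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\cox}[1]{\mathtt{#1}}

\begin{document}
\title{A Poisson limit theorem for braid moves in random reduced words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the braid moves that can be applied to a uniformly random reduced word for the longest element of a finite Coxeter group. For the symmetric group, we prove that this number is asymptotically Poisson with mean $1$ and determine its variance exactly. This settles a conjecture of Reiner. We also find the limiting point process of the moves and extend the limit theorem to type $\cox B$ and to products.

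\smallskip
\noindent\textbf{Keywords.} Coxeter statistics, Reduced words, Sorting networks, Poisson approximation
\end{abstract}

\maketitle

\section{Introduction}
Natural statistics on large Coxeter groups tend to obey the classical limit laws of probability. Those that count frequent events, such as descents or inversions, lead to the normal distribution \cite{KS,BR}. This paper is about a statistic that counts rare events, and its main result is a Poisson limit theorem.

In the symmetric group $\Sym(n)$, let $s_i=(i,i+1)$ and $N=\binom n2$. A reduced word for the longest permutation $w_0$, also called a sorting network, is a sequence $(a_1,\dots,a_N)$ with $s_{a_1}\cdots s_{a_N}=w_0$. A \emph{braid move}, or Yang--Baxter move, is available wherever three consecutive letters read $i,i+1,i$ or $i+1,i,i+1$. Let $X$ be the number of such places in a uniformly random reduced word.

Reiner \cite{Rei} proved that $\EE(X)=1$ for every $n\ge3$. He conjectured that the law of $X$ tends to the Poisson distribution $\Po(1)$, and small cases suggested the value $(N-4)/(N-2)$ for the variance. We prove both statements. Here $\dtv$ denotes total variation distance.

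\begin{theorem}\label{t:A}
For the symmetric group $\Sym(n)$, the following hold:
\begin{enumerate}
\item $\dtv(X,\Po(1))=O(n^{-1/8})$;
\item $\VV(X)=\dfrac{N-4}{N-2}$ for all $n\ge4$.
\end{enumerate}
\end{theorem}

The statistic has an analogue $X_W$ for every finite Coxeter group $W$, see Section~\ref{s:prelim}. Let $N(W)$ be the length of the longest element. If $W$ has irreducible components $W^{(1)},\dots,W^{(t)}$, set
\[
\theta(W)=\sum_{i=1}^t c_i\left(\frac{N(W^{(i)})}{N(W)}\right)^2,
\]
where $c_i=1$ in type $\cox A$, $c_i=2$ in type $\cox B$ and $c_i=0$ otherwise.

\begin{theorem}\label{t:main}
Let $(W_n)_n$ be a sequence of finite Coxeter groups with $N(W_n)\to\infty$. Assume that no $W_n$ is dihedral or has a component of type $\cox D_k$, $k\geq4$. Then
\[
\dtv\big(X_{W_n},\Po(\theta(W_n))\big)\to0 .
\]
\end{theorem}

In particular, the limit in type $\cox B_n$ is $\Po(2)$. In types $\cox A$ and $\cox B$, we also show that the positions and letters of the moves converge to an explicit Poisson process (Corollary~\ref{c:process}). Dihedral groups have to be excluded, since $X_W=1$ for them. Type $\cox D$ is excluded because the tableau formulas that we use are not available there, and this case remains open. We do not claim that the exponent $1/8$ is optimal.

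The closest earlier results concern expectations. Tenner \cite{Ten} showed that the expected number of three-letter moves in type $\cox B_n$ is $2-4/n$. Schilling--Thi\'ery--White--Williams \cite{STWW} proved an analogue of Reiner's theorem for one commutation class. For random sorting networks, the global limit \cite{AHRV,Dau}, the local limit \cite{ADHV,GR} and a pattern theorem \cite{AGH} are known. These do not determine the law of $X$: the local limit describes a window of $O(n)$ letters, and such a window contains a braid move only with probability $O(1/n)$. We are not aware of an earlier proof of either part of Theorem~\ref{t:A}.

Our approach is modelled on the central limit theorem of Br\"uck--R\"ottger \cite{BR} for two-sided descents. They split a statistic into independent contributions of irreducible components, obtain moments by conditioning, and apply a limit theorem for triangular arrays. The obstacle in our setting is that $\Sym(n)$ is irreducible. However, a factor of $n^{3/4}$ consecutive letters typically lies in a parabolic subgroup with many small components. We cut the word into such factors and condition on their products. This makes the factors independent, and the chance of a braid move in a factor is governed by its components of type $\cox A_2$. There are enough of these for their number to concentrate. The exact variance needs a second idea, a telescoping identity in the nilCoxeter algebra.

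\subsection*{Structure of article}
Section~\ref{s:prelim} collects the background. Section~\ref{s:prefix} estimates the distribution of the first few letters of a random reduced word. In Section~\ref{s:variance}, we compute the variance in type $\cox A$. Section~\ref{s:components} studies the components of a short factor, and Section~\ref{s:array} derives the Poisson limit in types $\cox A$ and $\cox B$. Theorem~\ref{t:main} is proved in Section~\ref{s:main}.

\section{Preliminaries}\label{s:prelim}

\subsection{Poisson approximation and O-notation}
Constants in $O(\cdot)$ are absolute, while those in $O_r(\cdot)$ may depend on $r$. We write $(x)_k=x(x-1)\cdots(x-k+1)$. Recall that $\dtv(\Po(a),\Po(b))\le|a-b|$ and that $\dtv$ is subadditive for sums of independent variables. We need the following form of Le Cam's inequality \cite{LC}.

\begin{lemma}\label{l:lecam}
Let $V_1,\dots,V_L$ be independent random variables with values in $\mathbb Z_{\ge0}$ and means $\Lambda_1,\dots,\Lambda_L$. Then
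\[
\dtv\Big(\sum_jV_j,\ \Po\Big(\sum_j\Lambda_j\Big)\Big)\le\sum_j\Big(\Lambda_j^2+\EE\big(V_j(V_j-1)\big)\Big).
\]
\end{lemma}
\begin{proof}
It suffices to treat one variable $V$ with mean $\Lambda$. Let $p=\PP(V\ge1)$. Both $\PP(V\ge2)$ and $\Lambda-p$ are at most $\frac12\EE(V(V-1))$. The distance from $\min(V,1)$ to $\Po(p)$ is $p(1-e^{-p})\le\Lambda^2$. Now use the triangle inequality.
\end{proof}

\subsection{Coxeter groups and reduced words}
We refer to \cite{BB} for background. Let $(W,S)$ be a finite Coxeter system with length function $\ell$ and longest element $w_0$, and let $N=\ell(w_0)$. Throughout, $(a_1,\dots,a_N)$ is a uniformly random reduced word for $w_0$. A \emph{braid move} is an occurrence of $m(s,t)\ge3$ consecutive letters $stst\cdots$, where $m(s,t)$ is the order of $st$. We let $X_W$ be the number of braid moves.

If $(a_1,\dots,a_N)$ is a reduced word for $w_0$, then so is $(a_2,\dots,a_N,w_0a_1w_0)$. This \emph{rotation} is a bijection, which gives the following fact, also used in \cite{Rei,AHRV}.

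\begin{lemma}\label{l:stationary}
Any $r$ consecutive letters have the same joint law as $(a_1,\dots,a_r)$.
\end{lemma}

The letters of a reduced word for $v\in W$ generate a parabolic subgroup that depends only on $v$. The projections of $v$ to the irreducible components of this subgroup are called the \emph{components of $v$}.

\begin{lemma}\label{l:independent}
\leavevmode
\begin{enumerate}
\item A uniform reduced word for $v$ is obtained by choosing independent uniform reduced words for its components and, independently, a uniform shuffle of them.
\item Cut $(a_1,\dots,a_N)$ into consecutive blocks of fixed lengths. Given the products of the blocks, the blocks are independent, and each is a uniform reduced word for its product.
\end{enumerate}
\end{lemma}
\begin{proof}
The reduced words for $v$ are exactly the shuffles of reduced words for its components, and the number of shuffles depends only on the lengths. For (2), note that replacing a block by another reduced word for the same element gives again a reduced word for $w_0$.
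\end{proof}

\subsection{Tableaux}
From here until Section~\ref{s:main}, we are in one of two cases, and we write the letter $s_i$ as $i$.
\begin{itemize}
\item \emph{Type $\cox A$:} $W=\Sym(n)$, with letters $1,\dots,n-1$ and $N=\binom n2$. Let $\Delta$ be the Young diagram $(n-1,\dots,1)$. The last cell of row $i$ is called corner $i$.
\item \emph{Type $\cox B$:} $W=\cox B_n$, with letters $0,\dots,n-1$, $m(s_0,s_1)=4$ and $N=n^2$. Let $\Delta$ be the shifted diagram $(2n-1,2n-3,\dots,1)$. The last cell of the row of length $2i+1$ is called corner $i$.
\end{itemize}
In both cases, the letters of each component of an element form an interval of integers. Let $I=\{1,\dots,n-2\}$. For $i\in I$, let $H_i$ consist of the corners $i$ and $i+1$ and the cell adjacent to both.

\emph{Promotion} acts on a standard tableau of shape $\Delta$ as follows. Delete the largest entry. Repeatedly slide the larger of the entries immediately above and to the left of the hole into it, until the hole reaches the top left cell. Fill this cell with $0$ and add $1$ to all entries.

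\begin{theorem}[Edelman--Greene \cite{EG}, Haiman \cite{Hai}]\label{t:EG}
For a standard tableau $T$ of shape $\Delta$, let $a_k$ be the corner that holds the largest entry after $k-1$ promotions. Then $T\mapsto(a_1,\dots,a_N)$ is a bijection onto the reduced words for $w_0$.
\end{theorem}

Let $f^\lambda$ be the number of standard tableaux of a shape $\lambda\subseteq\Delta$. In type $\cox A$, put $\beta(\lambda)=\{\lambda_r+n-r:1\le r\le n\}$ and $\psi(x,y)=|x-y|$. In type $\cox B$, let $\beta(\lambda)$ be the set of nonzero parts of $\lambda$ and put $\psi(x,y)=|x-y|/(x+y)$. The classical formulas of Frobenius and Schur (see \cite{Mac}) read
\begin{equation}\label{e:f}
f^\lambda=|\lambda|!\prod_{x\in\beta(\lambda)}\frac1{x!}\prod_{\{x,y\}\subseteq\beta(\lambda)}\psi(x,y).
\end{equation}
If $\beta(\nu)$ arises from $\beta(\lambda)$ by replacing $x$ with $x-k$, it follows that
\begin{equation}\label{e:ratio}
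\frac{f^\nu}{f^\lambda}=\frac{(x)_k}{(|\lambda|)_k}\prod_{y\in\beta(\lambda)\setminus\{x\}}\frac{\psi(x-k,y)}{\psi(x,y)}.
\end{equation}
In type $\cox B$ this includes the case $x=k$, as $\psi(0,y)=1$. The set $\beta(\Delta)$ is $\{0,2,\dots,2n-2\}$ in type $\cox A$ and $\{1,3,\dots,2n-1\}$ in type $\cox B$. Removing $H_i$ replaces $x$ by $x-3$, where $x=2(n-i)$ and $x=2i+3$, respectively.

\section{The first letters of a random reduced word}\label{s:prefix}
We identify the random word with a uniform tableau $T$ by Theorem~\ref{t:EG}.

\begin{lemma}\label{l:prefix}
For each word $(b_1,\dots,b_r)$, we have $\PP(a_1=b_1,\dots,a_r=b_r)=O_r(n^{-r})$.
\end{lemma}
\begin{proof}
A promotion moves each entry by at most one cell. So the $k$-th largest entry of $T$ lies within $k-1$ steps of the corner $a_k$. This leaves $O_r(1)$ placements of the $r$ largest entries. Each has probability $f^\nu/f^\Delta$ for a shape $\nu$ with $N-r$ cells. It therefore suffices to show that \eqref{e:ratio} with $k=1$ is $O_r(1/n)$ whenever $|\lambda|\ge N-r$.

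The set $\beta(\lambda)$ differs from the progression $\beta(\Delta)$ in $O_r(1)$ elements. With $y$ running over $\beta(\lambda)\setminus\{x\}$, comparison with harmonic sums gives
\[
\prod_y\frac{|x-1-y|}{|x-y|}\le\exp\sum_y\frac1{y-x}=O_r\Big(\sqrt{(2n-x)/x}\Big).
\]
In type $\cox B$ there is the further factor
\[
\prod_y\frac{x+y}{x+y-1}\le\exp\sum_y\frac1{x+y-1}=O_r\big(\sqrt{n/x}\big).
\]
In both cases, $x$ times the product in \eqref{e:ratio} is $O_r(n)$. Dividing by $|\lambda|$ proves the claim.
\end{proof}

For $1\le k\le N-2$ and $i\in I$, let $\xi_{k,i}$ be the indicator that $(a_k,a_{k+1},a_{k+2})$ is $(i,i+1,i)$ or $(i+1,i,i+1)$. Put
\[
q_i=\EE(\xi_{1,i})=\EE(\xi_{k,i}),\qquad q_{ij}=\EE(\xi_{1,i}\,\xi_{4,j}).
\]
By Lemma~\ref{l:prefix}, we have $q_i=O(n^{-3})$ and $q_{ij}=O(n^{-6})$. The formula for $q_i$ below goes back to \cite{Rei,Ten}.

\begin{lemma}\label{l:two}
We have $q_i=2f^{\Delta\setminus H_i}/f^\Delta$ and $\sum_{i\ne j}\max(q_{ij}-q_iq_j,0)=O(n^{-5})$.
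\end{lemma}
\begin{proof}
Every cell that is not a corner precedes at least two other cells. If it precedes exactly two, these are neighbouring corners adjacent to it. So the two largest entries of $T$ lie in the corners $a_1$ and $a_2$. If the third largest lies in a corner too, then $a_3\neq a_1$. Otherwise it is adjacent to both corners, and the first promotion moves it to the corner $a_1$, so $a_3=a_1$. Hence $\xi_{1,i}=1$ if and only if the three largest entries fill $H_i$. They can do so in two ways, which gives $q_i$.

The pairs with $|i-j|<10$ contribute $O(n^{-5})$ to the sum. Let $|i-j|\ge10$ and suppose that $\xi_{1,i}=\xi_{4,j}=1$. The three largest entries fill $H_i$, and after three promotions the next three fill $H_j$. During these promotions, the latter entries stay within three steps of $H_j$. Entries decrease along a sliding path, so one of the six largest entries can move only if it is within five steps of the corner $i$ or $i+1$. Thus these three entries have not moved, and
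\[
q_{ij}\le4f^{\Delta\setminus(H_i\cup H_j)}/f^\Delta .
\]
Let $x,y\in\beta(\Delta)$ be the elements lowered by removing $H_i$ and $H_j$. Then \eqref{e:f} yields
\[
\frac{q_{ij}}{q_iq_j}\le\frac{(N)_3}{(N-3)_3}\cdot\frac{\psi(x,y)\,\psi(x-3,y-3)}{\psi(x-3,y)\,\psi(x,y-3)}.
\]
The second factor is $\frac{(x-y)^2}{(x-y)^2-9}$, multiplied in type $\cox B$ by $\frac{(x+y-3)^2}{(x+y-3)^2-9}$. As $|x-y|=2|i-j|$, the right-hand side is $1+O(|i-j|^{-2})$. Multiplying by $q_iq_j=O(n^{-6})$ and summing finishes the proof.
\end{proof}

We record the explicit values. In type $\cox A$, the rim hooks of $\Delta$ are the strips $R_{k,i}$ with $2k+1$ cells that contain the corners $i,\dots,i+k$. In particular, $R_{1,i}=H_i$. Removing $R_{k,i}$ lowers $x=2(n-i)$ by $2k+1$. Collecting the products in \eqref{e:ratio} into double factorials gives
\begin{equation}\label{e:rim}
(N)_{2k+1}\frac{f^{\Delta\setminus R_{k,i}}}{f^\Delta}=\frac{\gamma_k(i-1)\,\gamma_k(n-i-k-1)}{2k+1},
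\qquad\gamma_k(a)=\frac{(2a+2k+1)!!}{(2a)!!}.
\end{equation}
In type $\cox B$, the same computation gives
\begin{equation}\label{e:qB}
q_i=\frac{(2i+1)(2i+2)(4i+3)}{3\,(N)_3}\left(\frac{(2i-1)!!}{(2i+2)!!}\right)^2\gamma_1(n-i-2)\,\frac{(2n+2i+2)!!}{(2n+2i-1)!!}.
\end{equation}
Now use $(2a-1)!!/(2a)!!\sim(\pi a)^{-1/2}$. If $i/n\to y\in(0,1)$, we obtain
\begin{equation}\label{e:rho}
nNq_i\to\rho(y)=
\begin{cases}
\frac{128}{3\pi}\big(y(1-y)\big)^{3/2}&\text{in type }\cox A,\\[2pt]
\frac{32}{3\pi}(1-y^2)^{3/2}&\text{in type }\cox B.
\end{cases}
\end{equation}
Since $nNq_i$ is bounded, $N\sum_iq_i$ tends to $\int_0^1\rho$. This integral is $1$ in type $\cox A$ and $2$ in type $\cox B$.

\section{The second moment of $X$ in type $\cox A$}\label{s:variance}
In this section, $W=\Sym(n)$ with $n\ge4$, and we prove Theorem~\ref{t:A}(2). We first evaluate three character values and then express the second moment in terms of them.

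\subsection{Characters of the staircase}
Let $\chi$ be the irreducible character of $\Sym(N)$ indexed by $\Delta$. We write $\chi_3$, $\chi_5$, $\chi_{2,2}$ and $\chi_{3,3}$ for its values on permutations whose nontrivial cycles have the indicated lengths. Put
\[
\Sigma_3=(N)_3\,\chi_3/f^\Delta,\qquad\Sigma_5=(N)_5\,\chi_5/f^\Delta,\qquad\Sigma_{3,3}=(N)_6\,\chi_{3,3}/f^\Delta .
\]
The Murnaghan--Nakayama rule gives
\begin{equation}\label{e:MN}
\chi_3=-\sum_if^{\Delta\setminus H_i},\qquad\chi_5=\sum_{i=1}^{n-3}g_i,\qquad\chi_{2,2}=0,\qquad\text{where }g_i=f^{\Delta\setminus R_{2,i}}.
\end{equation}

\begin{lemma}\label{l:characters}
We have
\begin{gather*}
\Sigma_3=-\tfrac12N(N-1),\qquad\Sigma_5=\tfrac12N(N-1)(N-3),\\
\Sigma_{3,3}=\tfrac14N(N-1)(N-3)(N-10).
\end{gather*}
\end{lemma}
\begin{proof}
Since $\sum_a\gamma_k(a)t^a=(2k+1)!!\,(1-t)^{-k-3/2}$, the sum of \eqref{e:rim} over $i$ is
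\[
\frac{((2k+1)!!)^2}{2k+1}\binom{n+k}{2k+2}.
\]
For $k=1$ and $k=2$, this gives $\Sigma_3$ and $\Sigma_5$.

The sum of the $3$-cycles $(a\,b\,c)$ over all ordered triples of distinct points acts in the representation $\chi$ as the scalar $\Sigma_3$. We square it and sort the terms by the number of common points of the two triples. There are $(N)_6$ products of type $(3,3)$ and $9(N)_5$ five-cycles. Of the $18(N)_4$ products with two common points, half are $3$-cycles and half have type $(2,2)$. Of the $6(N)_3$ remaining products, half are $3$-cycles and half are trivial. Thus
\[
\Sigma_3^2=\Sigma_{3,3}+9\Sigma_5+9(N-3)\Sigma_3+3\Sigma_3+3(N)_3,
\]
and solving for $\Sigma_{3,3}$ gives the claim.
\end{proof}

The value of $\Sigma_3$ gives $\sum_iq_i=1/(N-2)$. This is Reiner's theorem $\EE(X)=1$, with essentially his proof.

\subsection{A telescoping identity}
The nilCoxeter algebra over $\mathbb Q$ has generators $u_1,\dots,u_{n-1}$ and a basis $(u_w)_{w\in W}$. The product of the generators along a word is $u_w$ if the word is a reduced word for $w$, and $0$ if it is not reduced. Let $\tau(x)$ be the coefficient of $u_{w_0}$ in $x$. Let $x\mapsto\bar x$ be the automorphism $u_i\mapsto u_{n-i}$, and let $x\mapsto x^*$ be the anti-automorphism that fixes each $u_i$. Reflection, reversal and rotation of reduced words show that
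\begin{equation}\label{e:trace}
\tau(\bar x)=\tau(x^*)=\tau(x),\qquad\tau(xy)=\tau(y\bar x).
\end{equation}

Define $h_k$ and $p_k$ by
\[
(1+tu_1)\cdots(1+tu_{n-1})=\sum_{k\ge0}h_kt^k=\exp\sum_{k\ge1}p_k\frac{t^k}k .
\]
By Stanley \cite{Sta} and Fomin--Stanley \cite{FS}, the $h_k$ commute, and $\tau(h_{k_1}h_{k_2}\cdots)$ is the coefficient of $x_1^{k_1}x_2^{k_2}\cdots$ in the Schur function $s_\Delta$. Write $P=p_1=\sum_iu_i$. Then $P$ commutes with $p_3$, and the Frobenius character formula gives
\begin{equation}\label{e:frob}
\tau(p_3^2P^{N-6})=\chi_{3,3}.
\end{equation}
For $i,j\in I$, put $b_i=u_iu_{i+1}u_i$, $\kappa_j=u_ju_{j+1}-u_{j+1}u_j$ and $z_j=j-\frac{n-1}2$. Set
\[
B=\sum_ib_i,\qquad Z=\sum_jz_j\kappa_j .
\]
The use of linear weights is borrowed from the boost operators of integrable spin chains \cite{Tet}. The elements $P$, $B$ and $Z$ are fixed by $x\mapsto\bar x$. Moreover, $P^*=P$, $B^*=B$ and $Z^*=-Z$.

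\begin{lemma}\label{l:boost}
We have $B=PZ-ZP-p_3$.
\end{lemma}
\begin{proof}
Let $\eta_j=[[u_j,u_{j+1}],u_{j+2}]$ for $1\le j\le n-3$, and $\eta_0=\eta_{n-2}=0$. The defining relations give
\[
[u_{j-1},\kappa_j]=\eta_{j-1},\quad[u_j,\kappa_j]=-2b_j,\quad[u_{j+1},\kappa_j]=2b_j,\quad[u_{j+2},\kappa_j]=-\eta_j .
\]
All other generators commute with $\kappa_j$. Hence $[P,\kappa_j]=\eta_{j-1}-\eta_j$ and $[P,Z]=\sum_j\eta_j$.

Since $1+tu_i=e^{tu_i}$, we can compute $p_3/3$ by the Baker--Campbell--Hausdorff formula. Only sets of letters that form an interval contribute. The letters $j,j+1$ contribute
\[
\tfrac1{12}\big([u_j,\kappa_j]-[u_{j+1},\kappa_j]\big)=-\tfrac13b_j .
\]
The letters $j,j+1,j+2$ contribute
\[
\tfrac16\big([u_j,\kappa_{j+1}]+[\kappa_j,u_{j+2}]\big)=\tfrac13\eta_j .
\]
Therefore $p_3=\sum_j\eta_j-B$.
\end{proof}

\begin{lemma}\label{l:boundary}
We have $\tau(BZP^{N-5})=-\chi_5$. The number of reduced words for $w_0$ with $a_1=a_3=a_5$ is $2\chi_5$.
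\end{lemma}
\begin{proof}
For $v\in W$, the number $\tau(u_vP^{N-\ell(v)})$ counts the reduced words for $w_0v$. We compute it with Lehmer codes. The code of $w_0$ is $(n-1,\dots,1,0)$. Right multiplication by a descent $s_j$ replaces $(c_j,c_{j+1})$ by $(c_{j+1},c_j-1)$. A $2143$-avoiding permutation has $f^\lambda$ reduced words, where $\lambda$ is its sorted code \cite{Sta}.

This formula applies to $w$ and to $ws_j$ whenever $w$ has a weakly decreasing code and $s_j$ is a descent. Indeed, such a $w$ avoids $132$, so every $132$-pattern of $ws_j$ starts at position $j$. A $2143$-pattern would contain two $132$-patterns with different starting positions.

The code of $w_0s_is_{i+1}s_i$ is the partition $\Delta\setminus H_i$. If $j\ge i+2$, its entries $j,j+1,j+2$ have the form $(x,x-1,x-2)$. Multiplying by $s_js_{j+1}$ turns them into $(x-1,x-2,x-2)$, and multiplying by $s_{j+1}s_j$ turns them into $(x-2,x-1,x-2)$. In both cases the intermediate code is weakly decreasing. Hence $\tau(b_i\kappa_jP^{N-5})=0$.

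Next, $b_i\kappa_i=0$ and $b_i\kappa_{i+1}=-b_iu_{i+2}u_{i+1}$. The code of $w_0s_is_{i+1}s_is_{i+2}s_{i+1}$ is the partition $\Delta\setminus R_{2,i}$, so
\begin{equation}\label{e:g}
\tau(b_iu_{i+2}u_{i+1}P^{N-5})=g_i .
\end{equation}
The map $x\mapsto\bar x$ exchanges the terms $z_jb_i\kappa_j$ with $j>i$ and those with $j<i$. Thus
\[
\tau(BZP^{N-5})=-2\sum_{i=1}^{n-3}z_{i+1}g_i .
\]
Transposing $\Delta$ shows that $g_i=g_{n-2-i}$, and we have $z_{i+1}+z_{n-1-i}=1$. So the right-hand side is $-\sum_ig_i=-\chi_5$.

Finally, a reduced word with $a_1=a_3=a_5$ starts with $(i+1,i,i+1,i+2,i+1)$ for some $i$, or with the image of such a word under $a\mapsto n-a$. By \eqref{e:g}, there are $2\chi_5$ such words.
\end{proof}

\subsection{Proof of Theorem~\ref{t:A}(2)}
Let $C_d$ be the number of reduced words with braid moves starting at the positions $1$ and $1+d$. Then $C_1=0$, and $C_2=2\chi_5$ by Lemma~\ref{l:boundary}. For $3\le d\le N-3$, we have
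\[
C_d=4\tau(BP^{d-3}BP^{N-3-d})=C_{N-d}
\]
by \eqref{e:trace}. With Lemma~\ref{l:stationary}, it follows that
\begin{equation}\label{e:second}
f^\Delta\,\EE(X(X-1))=2\sum_{d=2}^{N-3}(N-2-d)C_d=(N-4)\Big(4\chi_5+\sum_{d=3}^{N-3}C_d\Big).
\end{equation}
We substitute Lemma~\ref{l:boost} for the second factor $B$ in $C_d$. The commutators telescope:
\[
\frac14\sum_{d=3}^{N-3}C_d=\tau(BP^{N-5}Z)-\tau(BZP^{N-5})-(N-5)\,\tau(Bp_3P^{N-6}).
\]
By \eqref{e:trace}, the first term equals $-\tau(ZP^{N-5}B)=-\tau(BZP^{N-5})$, which is $\chi_5$. Also by \eqref{e:trace}, we have $\tau([P,Z]p_3P^{N-6})=0$. So Lemma~\ref{l:boost} and \eqref{e:frob} give $\tau(Bp_3P^{N-6})=-\chi_{3,3}$. Therefore
\[
\sum_{d=3}^{N-3}C_d=8\chi_5+4(N-5)\chi_{3,3}.
\]
Inserting this into \eqref{e:second} and using Lemma~\ref{l:characters}, we obtain
\[
\EE(X(X-1))=(N-4)\,\frac{12\Sigma_5+4\Sigma_{3,3}}{(N)_5}=\frac{N-4}{N-2}.
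\]
As $\EE(X)=1$, this is the variance. \qed

\section{Components of a short factor}\label{s:components}
We return to both types $\cox A$ and $\cox B$. Let $n$ be large, put $m=\lceil n^{3/4}\rceil$, and let $v=s_{a_1}\cdots s_{a_m}$. We first show that long components of $v$ are rare.

\begin{lemma}\label{l:long}
Let $D=\sum\binom{\ell(v')}3$, summed over the components $v'$ of $v$ with $\ell(v')\ge4$. Then $\EE(D)=O(1)$.
\end{lemma}
\begin{proof}
For $r\le t\le m$, let $M_r(t)$ be the number of components of length $r$ of $s_{a_1}\cdots s_{a_t}$. Condition on this product. By Lemma~\ref{l:independent}, each of these components occupies the first $r$ positions with probability $1/\binom tr$. These events are disjoint, and on each of them the letters $a_1,\dots,a_r$ form an interval. There are at most $nr^r$ words of this kind, so Lemma~\ref{l:prefix} gives
\[
\EE(M_r(t))\le\binom tr\,O_r(n^{1-r})=O_r(n^{1-r/4}).
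\]
Hence the components of lengths $4,\dots,19$ contribute $O(1)$ to $\EE(D)$.

Appending one letter merges at most two components. So if $v$ has a component of length at least $20$, then $M_r(t)\ge1$ for some $t\le m$ and $20\le r\le39$. This has probability $O(mn^{-4})$. Since $D\le m^3$, the event contributes $O(m^4n^{-4})=O(1)$.
\end{proof}

For $i\in I$, let $Y_i$ be the indicator that $s_is_{i+1}s_i$ is a component of $v$. Put
\[
Y=\sum_iY_i,\qquad\mu_i=\binom m3q_i,\qquad\mu=\sum_i\mu_i=O(n^{1/4}).
\]

\begin{lemma}\label{l:concentration}
We have $\EE(Y_i)\le\mu_i$ and $\mu-\EE(Y)=O(1)$. Moreover, uniformly over all weights $\omega_i\in[0,1]$,
\[
\EE\Big(\Big(\sum_i\omega_i(Y_i-\mu_i)\Big)^2\Big)=O(n^{1/4}).
\]
\end{lemma}
\begin{proof}
Given $v$, a component of length $3$ occupies any three prescribed positions with probability $1/\binom m3$. Both reduced words for $s_is_{i+1}s_i$ are braid moves. Hence
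\begin{equation}\label{e:smoothing}
\EE(\xi_{k,i}\,Y_i\mid v)=Y_i\Big/\binom m3\qquad(1\le k\le m-2).
\end{equation}
Taking expectations gives
\[
\mu_i-\EE(Y_i)=\binom m3\,\EE\big(\xi_{1,i}(1-Y_i)\big)\ge0 .
\]
If $\xi_{1,i}=1$ and $Y_i=0$ for some $i$, then the first three letters belong to one component of length at least $4$. Given $v$, the latter event has probability $D/\binom m3$. Thus $\mu-\EE(Y)\le\EE(D)=O(1)$.

In the same way, for $i\ne j$ we have
\[
q_{ij}\ge\EE(\xi_{1,i}\,\xi_{4,j}\,Y_iY_j)=\EE(Y_iY_j)\Big/\Big(\binom m3\binom{m-3}3\Big).
\]
Write $Y_\omega=\sum_i\omega_iY_i$ and $\mu_\omega=\sum_i\omega_i\mu_i$. By Lemma~\ref{l:two},
\[
\EE(Y_\omega^2)\le\mu+\binom m3^2\sum_{i\ne j}\omega_i\omega_jq_{ij}\le\mu+\mu_\omega^2+O(m^6n^{-5}).
\]
We also have $\EE(Y_\omega)\ge\mu_\omega-\EE(D)$. Expanding the square gives
\[
\EE\big((Y_\omega-\mu_\omega)^2\big)\le\mu+2\mu\,\EE(D)+O(n^{-1/2})=O(n^{1/4}).\qedhere
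\]
\end{proof}

\section{The Poisson limit via a triangular array}\label{s:array}
We prove the approximation simultaneously for all sets of positions and letters. This uniformity is needed for products. For $A\subseteq\{1,\dots,N-2\}\times I$, put $X_A=\sum_{(k,i)\in A}\xi_{k,i}$.

\begin{theorem}\label{t:uniform}
In types $\cox A$ and $\cox B$, uniformly in $A$,
\[
\dtv\big(X_A,\Po(\EE(X_A))\big)=O(n^{-1/8}).
\]
\end{theorem}
\begin{proof}
Cut the word into $L=\lfloor N/m\rfloor$ blocks of length $m$ and a remainder. Let $\mathcal F$ be generated by the products of the blocks. Define $Y_i^{(j)}$ and $Y^{(j)}$ for block $j$ as in Section~\ref{s:components}. By Lemma~\ref{l:stationary}, the estimates of that section hold for each block.

\emph{Step 1: discarding moves.}
Call $k$ \emph{inner} for block $j$ if $k,k+1,k+2$ all lie in this block. Let $V_j$ be the sum of $\xi_{k,i}Y_i^{(j)}$ over all $(k,i)\in A$ with $k$ inner for block $j$, and put $V=\sum_jV_j\le X_A$.

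At most $2L+m$ positions are not inner for any block. As $\sum_iq_i=O(n^{-2})$, they carry $O(n^{-3/4})$ moves in expectation. For $k$ inner for block $j$, \eqref{e:smoothing} and Lemma~\ref{l:concentration} give
\[
\sum_i\EE\big(\xi_{k,i}(1-Y_i^{(j)})\big)=\big(\mu-\EE(Y)\big)\Big/\binom m3=O(m^{-3}).
\]
Therefore
\begin{equation}\label{e:step1}
\PP(V\ne X_A)\le\EE(X_A-V)=O(n^{-3/4}+Nm^{-3})=O(n^{-1/4}).
\end{equation}

\emph{Step 2: the conditional law.}
Given $\mathcal F$, the variables $V_1,\dots,V_L$ are independent by Lemma~\ref{l:independent}. Let $\omega_i^{(j)}\in[0,1]$ be the proportion of the $m-2$ inner positions $k$ of block $j$ that satisfy $(k,i)\in A$. By \eqref{e:smoothing},
\[
\Lambda_j:=\EE(V_j\mid\mathcal F)=\frac{m-2}{\binom m3}\sum_i\omega_i^{(j)}Y_i^{(j)}.
\]
Two given components of length $3$ both occupy consecutive positions with conditional probability at most
\[
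(m-2)^2\Big/\Big(\binom m3\binom{m-3}3\Big)=O(m^{-4}).
\]
So both $\Lambda_j^2$ and $\EE(V_j(V_j-1)\mid\mathcal F)$ are $O\big((Y^{(j)})^2m^{-4}\big)$. By Lemma~\ref{l:concentration}, we have $\EE(Y^2)=O(n^{1/2})$. Put $\Lambda=\sum_j\Lambda_j$. Lemma~\ref{l:lecam} shows that the distance between the conditional law of $V$ and $\Po(\Lambda)$ has expectation
\begin{equation}\label{e:step2}
O(Ln^{1/2}m^{-4})=O(n^{-5/4}).
\end{equation}

\emph{Step 3: concentration of $\Lambda$.}
Replacing each $Y_i^{(j)}$ by $\mu_i$ in $\Lambda$ gives the sum $\Lambda^\circ$ of $q_i$ over all $(k,i)\in A$ with $k$ inner. By Step 1, $\Lambda^\circ=\EE(X_A)+O(n^{-3/4})$. The triangle inequality, the Cauchy--Schwarz inequality and Lemma~\ref{l:concentration} give
\begin{equation}\label{e:step3}
\EE|\Lambda-\Lambda^\circ|=O(Lm^{-2}n^{1/8})=O(n^{-1/8}).
\end{equation}
This step needs no information on the dependence between the products of different blocks.

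The theorem follows from \eqref{e:step1}, \eqref{e:step2} and \eqref{e:step3}.
\end{proof}

Taking for $A$ the whole set in type $\cox A$ proves Theorem~\ref{t:A}(1).

\begin{corollary}\label{c:process}
In types $\cox A$ and $\cox B$, the random set $\{(k/N,\,i/n):\xi_{k,i}=1\}$ converges in distribution to the Poisson process on $[0,1]^2$ with intensity $\rho(y)\,dx\,dy$, where $\rho$ is given by \eqref{e:rho}.
\end{corollary}
\begin{proof}
By Kallenberg's criterion \cite{Kal}, point processes converge to a Poisson process with diffuse intensity if, for every finite union of rectangles, the expected number of points and the probability of having no point converge to the corresponding values. The first condition follows from \eqref{e:rho} and dominated convergence. The second then follows from Theorem~\ref{t:uniform}.
\end{proof}

\section{Proof of the main theorem for products}\label{s:main}
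As in \cite{BR}, we treat small and large irreducible components separately.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Write $W=W_n$, $N=N(W)$ and $N_i=N(W^{(i)})$. By Lemma~\ref{l:independent}, the random word is a uniform shuffle of independent random reduced words for the longest elements of the $W^{(i)}$. Thus $X_W=\sum_iX_i$, where $X_i$ counts the braid moves of the $i$-th word whose letters remain consecutive. By merging $d$ given consecutive letters of that word into one, we see that they remain consecutive with probability
\begin{equation}\label{e:survive}
\binom{N-d+1}{N_i-d+1}\Big/\binom N{N_i}=\frac{(N_i)_{d-1}}{(N)_{d-1}}.
\end{equation}
For $d\ge3$, this is at most $(N_i/N)^2$.

Fix $\varepsilon>0$. Call $W^{(i)}$ \emph{small} if $N_i\le\varepsilon N$, and \emph{large} otherwise.

\emph{Small components.}
The expected number of braid moves is bounded over all irreducible groups not of type $\cox D$. In types $\cox A$ and $\cox B$, this follows from Lemmas~\ref{l:stationary} and~\ref{l:prefix}. Dihedral groups have exactly one move, and there are only finitely many other groups. So the small components contribute
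\[
O\Big(\sum_{i\text{ small}}(N_i/N)^2\Big)=O(\varepsilon)
\]
to $\EE(X_W)$. The same bound holds for their contribution to $\theta(W)$.

\emph{Large components.}
There are at most $1/\varepsilon$ of these. For large $n$, each is dihedral or of type $\cox A$ or $\cox B$. If $W^{(i)}$ is dihedral, then $N_i<N$ by assumption, and \eqref{e:survive} with $d=N_i$ gives
\[
\EE(X_i)=\prod_{j=2}^{N_i}\frac j{j+N-N_i}\le\frac2{N_i+1}\to0 .
\]
In type $\cox B$, the expected number of four-letter moves is $O(1/N_i)$ by Lemma~\ref{l:prefix}. Hence only the three-letter moves in large components of types $\cox A$ and $\cox B$ matter.

For such a component, let $J_i$ be the set of all $k$ for which its letters $k,k+1,k+2$ remain consecutive. Given the shuffle, the numbers of surviving three-letter moves in these components are independent. By Theorem~\ref{t:uniform} with $A=J_i\times I$, each is within distance $o(1)$ of a Poisson variable with mean $c_i|J_i|/N_i$. This holds uniformly in the shuffle.

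Finally, $\PP(k\in J_i)=(N_i)_2/(N)_2$. The merging argument also gives $\PP(k,k'\in J_i)=(N_i)_4/(N)_4$ for $|k-k'|\ge3$. By Chebyshev's inequality, $|J_i|/N_i-(N_i/N)^2$ tends to $0$ in probability. Altogether,
\[
\limsup_{n\to\infty}\dtv\big(X_{W_n},\Po(\theta(W_n))\big)=O(\varepsilon),
\]
and $\varepsilon$ was arbitrary.
\end{proof}

\begin{example}
Theorem~\ref{t:main} gives the following limits.
\begin{itemize}
\item[(i)] For $W_n=(\cox A_n)^k$ with $k$ fixed, the limit is $\Po(1/k)$.
\item[(ii)] For $W_n=\cox A_n\times\cox B_n$, the proportions $N_i/N$ tend to $\frac13$ and $\frac23$. The limit is $\Po(\frac19+\frac89)=\Po(1)$.
\item[(iii)] For $W_n=\prod_{i\ge1}\cox A_{\lfloor n/2^i\rfloor}$, the proportions tend to $3\cdot4^{-i}$. The limit is $\Po(3/5)$.
\item[(iv)] For $W_n=(\cox A_n)^n\times(\cox E_8)^n$, we have $\theta(W_n)\to0$. The proportion of reduced words that admit a braid move tends to $0$.
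\end{itemize}
\end{example}

\end{document}
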